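# Snapshot Spectrum throughout the Critical Region of Two-Dimensional Ising and Potts Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues $\omega_1\ge\omega_2\ge\cdots$ of the snapshot density matrix of an $N\times N$ spin configuration. For the 2-, 3- and 4-state Potts models we prove that, apart from the magnetization mode, $\omega_n$ is of order $\ell\,\pi_1(\ell)^2$ with $\ell=\min(N/n,\xi)$. Here $\xi$ is the correlation length and $\pi_1$ is the critical one-arm probability. The estimate is uniform in the size, the index and the temperature, on both sides of the transition. Away from $T_c$, the power law ends at a sharp edge, which we express by a variational formula. For the Ising model, this edge diverges as $A_\pm|T-T_c|^{-3/4}$, and the rescaled eigenvalue distribution converges to a scaling function. The crossover of the snapshot entropy is also obtained.

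## 1. Introduction

A spin configuration on the square lattice is a matrix, and its singular values rank the patterns that it contains. Matsueda [1] proposed these values as a classical counterpart of the entanglement spectrum. Imura, Okubo, Morita and Okunishi [2] simulated the associated snapshot density matrix (SDM). At the critical point they found the eigenvalue density

$$p(\omega)\propto\omega^{-\alpha},\qquad \alpha=\frac{2-\eta}{1-\eta},\tag{1}$$

and a truncated entropy proportional to $\chi^\eta\log(\chi/a)$. They explained both laws by replacing the SDM with its average, the correlation function matrix. The entropy was discussed further in Ref. [3].

Saberi, Moessner and coworkers have since examined symmetrized Ising matrices [4] and matrices with prescribed power-law correlations [5]. Closest to our subject is the work of Önder, Saberi and Moessner [6]. They identified the structure factor as a variance profile and computed moments and bulk densities in a Gaussian approximation. On the rigorous side, the limiting eigenvalue distribution is known for broad classes of stationary fields [7, 8]. Outliers have been excluded for Hermitian matrices with decaying correlations [9]. These theorems do not give estimates that stay sharp while the correlation length diverges.

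In this paper, we extend Eq. (1) from the critical point to the whole critical region. Theorem 1 gives the order of every large eigenvalue, uniformly in $N$, $n$ and $T$. Theorem 2 locates the edge that cuts off the power law. Theorem 3 gives the exact divergence of that edge and the scaling function for the Ising model. The main tool is a martingale decomposition of the snapshot along diagonal grids, which requires neither self-averaging nor Gaussian statistics. The limit law in Theorem 2 is of the known type [6–8], and its edge formula is an instance of Lehner's [10]. The main new statements are Theorems 1 and 3.

Section 2 introduces the model and the estimates taken from random-cluster theory. Section 3 proves the uniform law. Section 4 treats the edge and compares the SDM with the correlation function matrix. Section 5 deals with the entropy, and Section 6 with the Ising scaling function. Section 7 contains the conclusions. The random-matrix results that we use are stated in the Appendix.

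## 2. Model and Snapshot Spectrum

### 2.1 Definitions

We consider the $q$-state Potts model on $\mathbb Z^2$, with energy $-\sum_{\langle uv\rangle}\delta(\sigma_u,\sigma_v)$. Let $\phi^0$ and $\phi^1$ be the free and wired random-cluster measures with bond parameter $1-e^{-1/T}$ [11].

The *disordered state* colours the clusters of $\phi^0$ independently and uniformly. The *ordered state* does the same with $\phi^1$, except that the infinite cluster receives colour 1. We use the disordered state for $T\ge T_c$ and the ordered state for $T<T_c$. Brackets denote averages in these states.

The snapshot matrix and the SDM are

$$M(u)=\frac{q\,\delta(\sigma_u,1)-1}{q-1},\quad u=(x,y)\in\{1,\dots,N\}^2,\qquad \rho=\frac1N MM^t .\tag{2}$$

For $q=2$, $M(u)$ is the Ising spin. For $q=3$, it is $3/2$ times the variable of Ref. [2]. The eigenvalues of $\rho$ are $\omega_n=s_n(M)^2/N$, where $s_n$ is the $n$th largest singular value. We put

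$$m=\langle M(u)\rangle,\qquad X(u)=M(u)-m,\qquad G(u)=\langle X(0)X(u)\rangle .$$

The operator norm is $\|\cdot\|$, and $\|\cdot\|_2$, $\|\cdot\|_4$ are Schatten norms. Norms of random variables are written $\|\cdot\|_{L^t}$.

### 2.2 Known estimates

Unless stated otherwise, $q\in\{2,3,4\}$ and $T_c/2\le T\le2T_c$. Positive constants $c,C$ depend only on $q$, and $\asymp$ means equality up to such constants.

Let $\Lambda_r(u)$ be the box of radius $r$ around $u$, and let $\Lambda_r=\Lambda_r(0)$. Let $\pi_1(r)$ be the probability at $T_c$ that $0$ is connected to $\partial\Lambda_r$, with $\pi_1(r)=1$ for $r<1$. We take $\xi$ to be the largest power of two not exceeding the characteristic length of Ref. [12]. It is comparable to the correlation length [12, Theorem 1.3], and $\xi=\infty$ at $T_c$.

We use three known facts.

**(I)** For $1\le r\le\xi$ and $u,v\in\Lambda_r$,

$$\phi^1_{\Lambda_r}[0\leftrightarrow\partial\Lambda_r]\le C\pi_1(r),\qquad \phi^0_{\Lambda_{2r}}[u\leftrightarrow v]\ge c\pi_1(r)^2,\qquad \phi^1_{\Lambda_{2r}}[\Lambda_r\leftrightarrow\partial\Lambda_{2r}]\le1-c .$$

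These are standard consequences of the crossing estimates, mixing and one-arm stability below the characteristic length [12, Theorem 1.4 and Sect. 2].

**(II)** For $T>T_c$, the probability that $\Lambda_\xi$ is connected to $\partial\Lambda_R$ is at most $Ce^{-cR/\xi}$. For $T<T_c$, the same holds for dual connections [12, Sect. 2].

**(III)** There is $\delta>0$ such that, for $1\le r\le R$,

$$c\,(r/R)^{1/2-\delta}\le\pi_1(R)/\pi_1(r)\le C\,(r/R)^{\delta}.$$

By quasi-multiplicativity, the ratio is comparable to the probability $a$ of an open crossing of the annulus. The upper bound then follows from crossing estimates. For the lower bound, an open and a dual crossing coexist with probability at least $cr/R$, because an interface traversing a box must meet its middle line. By Ref. [13] and self-duality, this probability is at most $C(r/R)^{2\delta}a^2$.

It follows from (III) that

$$\sum_{d\le r}\pi_1(d)^j\le Cr\pi_1(r)^j\quad(j=1,2),\qquad \sum_{r\le R,\ r\text{ dyadic}}\sqrt r\,\pi_1(r)\le C\sqrt R\,\pi_1(R).\tag{3}$$

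For the Ising model, $\pi_1(r)\asymp r^{-1/8}$ [14] and $\xi\asymp|T-T_c|^{-1}$.

### 2.3 Influence of distant spins

For sets of sites $A$ and $B$, let $\beta(A,B)$ be the mean total variation distance between the law of $\sigma_A$ given $\sigma_B$ and the law of $\sigma_A$.

**Lemma 1.** *Let $D$ be a finite set of sites. Parts (a) and (b) hold for all values of the spins outside $D$.*

*(a) If $D\supseteq\Lambda_r(u)$, then $|\langle M(u)\mid\sigma_{D^c}\rangle|\le C\pi_1(\min(r,\xi))$.*

*(b) If $D\supseteq\Lambda_{r/4}(u)$ with $1\le r\le\xi$, and $Q=\Lambda_{r/16}(u)$, then $\operatorname{Var}\big(\sum_{v\in Q}M(v)\mid\sigma_{D^c}\big)\ge c|Q|^2\pi_1(r)^2$.*

*(c) Let $T\ne T_c$. Let $A$ be the set of sites in a convex region of diameter $r$, and let $A_d$ be the set of sites within distance $d$ of that region. Then $\beta(A,A_d^c)\le C(1+r/\xi)^2e^{-cd/\xi}$.*

*Proof.* Given $\sigma_{D^c}$, the bonds follow the wired measure conditioned not to join boundary sites of different colours. This is a decreasing event, so the bonds are dominated by the wired measure. Clusters that avoid the boundary are coloured uniformly, and $M$ has mean zero on them. Thus (a) follows from (I).

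For (b), reveal the clusters that leave $\Lambda_{r/4}(u)$, with their colours. By (I), with probability at least $c$ they miss $\Lambda_{r/8}(u)$. The unrevealed region has free boundary conditions. On this event the remaining variance is $(q-1)^{-1}\sum_{v,v'\in Q}\phi^0[v\leftrightarrow v']$, computed in that region. It is at least $c|Q|^2\pi_1(r)^2$ by monotonicity and (I). For bounded $r$, use instead that every colour has conditional probability at least $c$ at every site.

For (c), we may assume $d\ge C\xi$. In the disordered state, reveal the clusters meeting $A_d^c$, with their colours. Unless they reach $A_{d/2}$, they leave a free Potts model on a region containing $A_{d/2}$. Its bonds are dominated by $\phi^0$. Couple the two bond configurations monotonically while exploring the clusters of $A_{d/2}^c$ in the larger one. On the unexplored set both have free boundary conditions, so bonds and colours can be chosen equal there. This set contains $A$ unless $A\leftrightarrow A_{d/2}^c$. Covering $A_d$ by boxes of radius $\xi$ and using (II) bounds both exceptional probabilities.

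In the ordered state, reveal the outermost open circuit surrounding $A_{d/2}$ in $A_d$, together with its exterior. If the circuit is connected to infinity, it leaves a Potts model with boundary colour 1, whose bonds dominate $\phi^1$. Couple monotonically while exploring the outermost open circuit of the smaller configuration surrounding $A_{d/4}$ in $A_{d/2}$. If this circuit is also connected to infinity, the two spin configurations can be chosen equal inside it. Each failure requires a dual crossing of one of the two annuli, or a dual circuit surrounding $A_{d/4}$. Summing (II) over boxes of radius $\xi$ again gives the bound. ∎

## 3. Eigenvalue Distribution in the Critical Region

**Theorem 1.** *Let $q\in\{2,3,4\}$, $T_c/2\le T\le2T_c$ and $1\le n\le cN$, with $n\ge2$ if $T<T_c$. Put $\ell=\min(N/n,\xi)$. Then*

$$c\,\ell\,\pi_1(\ell)^2\le\langle\omega_n\rangle\le C\,\ell\,\pi_1(\ell)^2 .\tag{4}$$

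*The lower bound also holds for $\omega_n$ itself, with probability at least $1-\frac14e^{-cN/\ell}$. When $n\ge N/\xi$, so does the upper bound.*

For the Ising model, this reads

$$\langle\omega_n\rangle\asymp\min\big(N/n,\ |T-T_c|^{-1}\big)^{3/4}.$$

More generally, suppose that $\pi_1(r)=r^{-\eta/2+o(1)}$. Then a fraction $\omega^{-1/(1-\eta)+o(1)}$ of the eigenvalues exceeds $\omega$, for $1\ll\omega\ll\xi\pi_1(\xi)^2$ and large $N$. This is the integrated form of Eq. (1). The first $N/\xi$ eigenvalues leave the power law and form a plateau.

### 3.1 Decomposition along diagonal grids

For $r=\frac12,1,2,4,\dots$, define

$$d_r(x,y)=\min\{\operatorname{dist}(x+y,2r\mathbb Z),\ \operatorname{dist}(x-y,2r\mathbb Z)\}.$$

Let $\mathcal F_r$ be generated by the spins on the grid $\{d_r=0\}$. These $\sigma$-fields decrease with $r$, and $\mathcal F_{1/2}$ contains all spins. Put

$$M_r=\langle M\mid\mathcal F_r\rangle,\qquad\Delta_r=M_{r/2}-M_r,\qquad M-M_R=\sum_{1\le r\le R}\Delta_r ,\tag{5}$$

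where sums over scales are dyadic.

For $r\ge1$, the grid cuts the lattice into diamonds $\{u:|u-(ir,jr)|_1<r\}$ with $i+j$ odd. Given $\mathcal F_r$, the spins in different diamonds are independent. The matrix $\Delta_r$ vanishes on the grid. Its restriction to a diamond depends only on the spins in that diamond and on its boundary, and has conditional mean zero.

We separate the diamonds into two classes by the parity of $i$. Those of one class lie in disjoint squares that form a rectangular array. Therefore, for $r\le N$, the matrix $\Delta_r$ is a sum of two submatrices of $K\times K$ block matrices with conditionally independent centred blocks, where $K\le3N/r$.

The diagonal direction has the following consequence:

$(*)$ Among $2r$ consecutive sites of a row or column, $d_r$ and $d_{r/2}$ take each value at most eight times.

Lemma 1(a), (III) and $d_{r/2}\le d_r$ give the deterministic bounds

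$$|M_r(u)|\le C\pi_1(\min(d_r(u),\xi)),\qquad|\Delta_r(u)|\le C\pi_1(\min(d_{r/2}(u),\xi)).\tag{6}$$

The next lemma bounds a block matrix independently of the size of its blocks.

**Lemma 2.** *Let $B=(B_{ij})_{i,j\le K}$ have independent centred blocks, and let $b_{ij}=\|B_{ij}\|_4$. Let $b_{\max}$ be the largest entry of $(b_{ij})$, and $b_{\rm row}$ the largest Euclidean norm of one of its rows or columns. Then, for $t\ge1$,*

$$\big\|\,\|B\|\,\big\|_{L^{2t}}\le C\,\big\|\,b_{\rm row}+\sqrt{t+\log K}\;b_{\max}\big\|_{L^{2t}} .$$

*Proof.* By symmetrization, we may multiply the blocks by independent signs $\epsilon_{ij}$, at the cost of a factor 2. Fix the blocks, and put $B'=(\epsilon_{ij}B_{ij})$, $b'=(\epsilon_{ij}b_{ij})$ and $k=\lceil1+t+\log K\rceil$.

Expand $\operatorname{Tr}(B'B'^t)^k$ in the block indices. Every product of signs has mean 0 or 1. By Hölder's inequality, the trace of a product of $2k\ge4$ blocks is at most the product of their $b_{ij}$. Hence

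$$\mathbb E_\epsilon\|B'\|^{2k}\le\mathbb E_\epsilon\operatorname{Tr}(b'b'^t)^k\le K\,\mathbb E_\epsilon\|b'\|^{2k}.$$

Since $K^{1/2k}\le C$ and $k\ge t$, the claim follows from (A1). ∎

### 3.2 Scales below the correlation length

Let $r\le R\le\min(N,\xi)$ be dyadic. By Eqs. (3), (6) and $(*)$, every block of $\Delta_r$ satisfies $b_{ij}\le\|B_{ij}\|_2\le Cr\pi_1(r)$. Lemma 2, applied conditionally on $\mathcal F_r$, bounds the $L^{2t}$ norm of $\|\Delta_r\|$ by $C\sqrt{N/r+t}\;r\pi_1(r)$. Summing over $r$ with Eq. (3), we obtain

$$\big\langle\|M-M_R\|^{2t}\,\big|\,\mathcal F_R\big\rangle^{1/2t}\le C\sqrt{N/R+t}\;R\,\pi_1(R),\qquad t\ge1 .\tag{7}$$

This holds for any position of the $N\times N$ window. The same counting gives

$$\|M_R\|_2\le CN\pi_1(R).\tag{8}$$

Suppose that $n\ge N/\xi$, and take $R\le N/n<2R$. Then

$$s_n(M)\le\|M-M_R\|+n^{-1/2}\|M_R\|_2 .$$

The last term is at most $C\sqrt{NR}\,\pi_1(R)$. Equation (7) with $t=1$ now gives the upper bound in Eq. (4). With $t=N/R$ and Markov's inequality, it gives the upper bound for a single snapshot.

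### 3.3 Scales above the correlation length

Now let $n<N/\xi$, so that $\xi<N$. Since $M-X$ has rank at most one and vanishes for $T\ge T_c$, it suffices to prove

$$\langle\|X\|^2\rangle\le CN\xi\,\pi_1(\xi)^2 .\tag{9}$$

Put $w(d)=\pi_1(\min(d,\xi))e^{-cd/\xi}$, with $c$ small. We first show that

$$\|M_r(u)-m\|_{L^8}\le Cw(d_r(u)).\tag{10}$$

Averaging Lemma 1(a) gives $|m|\le C\pi_1(\xi)$. For $d_r(u)\le16\xi$, Eq. (10) therefore follows from Eq. (6).

Otherwise, let $h_u$ be the conditional mean of $X(u)$ given the spins outside $\Lambda_\xi(u)$. It is centred, depends only on $\Lambda_{\xi+1}(u)$, and is bounded by $C\pi_1(\xi)$. Moreover, $M_r(u)-m=\langle h_u\mid\mathcal F_r\rangle$. By Lemma 1(c), the $L^1$ norm of this variable is at most $C\pi_1(\xi)e^{-cd_r(u)/\xi}$. Interpolation with the uniform bound proves Eq. (10).

Let $\xi<r\le N$, and consider a block $B_{ij}$ of $\Delta_r$. Its entries have $L^8$ norms at most $W(u)=Cw(d_{r/2}(u))$. By Eq. (3) and $(*)$, the row and column sums of $W$ are at most $C\xi\pi_1(\xi)$. Thus

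$$\|W\|\le C\xi\pi_1(\xi),\qquad\|W\|_2^2\le Cr\xi\pi_1(\xi)^2 .$$

Expanding $\|B_{ij}\|_4^4$ in the entries and using Hölder's inequality, we find

$$\|b_{ij}\|_{L^8}^4\le\|W\|_4^4\le\|W\|^2\|W\|_2^2\le\bar b^{\,4},\qquad\bar b^{\,2}:=C\xi^2\pi_1(\xi)^2(r/\xi)^{1/2}.\tag{11}$$

In particular, $\langle b_{\max}^2\rangle\le(K^2\bar b^{\,8})^{1/4}=K^{1/2}\bar b^{\,2}$.

Two closed diamonds whose indices differ by $k\ge2$ in one row of the array are at distance at least $2r(k-1)$. By Lemma 1(c), their mixing coefficient is at most $Ce^{-ck}$, uniformly in $r>\xi$. Davydov's inequality $|\operatorname{Cov}(U,U')|\le C\beta^{1/2}\|U\|_{L^4}\|U'\|_{L^4}$ then gives $\operatorname{Var}(\sum_jb_{ij}^2)\le CK\bar b^{\,4}$. Consequently,

$$\Big\langle\max_i\sum_jb_{ij}^2\Big\rangle\le K\bar b^{\,2}+\Big(\sum_i\operatorname{Var}\sum_jb_{ij}^2\Big)^{1/2}\le CK\bar b^{\,2}.$$

The same holds for columns. Lemma 2 with $t=1$, applied conditionally and then averaged, yields

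$$\langle\|\Delta_r\|^2\rangle\le CK\bar b^{\,2}\le CN\xi\pi_1(\xi)^2(\xi/r)^{1/2}.\tag{12}$$

The square roots of these bounds are summable over dyadic $r>\xi$.

Finally, take $R\le N<2R$ and write

$$X=(M-M_\xi)+\sum_{\xi<r\le R}\Delta_r+\langle X\mid\mathcal F_R\rangle .$$

Equations (7) and (12) control the first two parts. By Eq. (10) and $(*)$, the mean squared Hilbert–Schmidt norm of the last part is at most $CN\sum_dw(d)^2\le CN\xi\pi_1(\xi)^2$. This proves Eq. (9).

### 3.4 Lower bound

Take a dyadic $R\le\min(\xi,N/8)$. The window contains a $K\times K$ array of diamonds of radius $R$ from one class, with $K\asymp N/R$. Let $I_i\times J_j$ be their central boxes of radius $R/16$, and define

$$Z_{ij}=(|I_i||J_j|)^{-1/2}\sum_{u\in I_i\times J_j}M(u).$$

The matrix $Z$ is a compression of $M$ by two isometries, so $s_n(M)\ge s_n(Z)$.

Condition on $\mathcal F_R$, and put $b=R\pi_1(R)$. The entries of $Z$ are independent. Their variances are at least $cb^2$ by Lemma 1(b). Their fourth central moments are at most $Cb^4$, by Eq. (7) for a window of side $2R$.

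Let $Z'$ be a conditionally independent copy of $Z$. By the Paley–Zygmund inequality, each entry of $Z-Z'$ exceeds $cb$ in modulus with probability at least $c$. Chernoff's bound and Eq. (7) with $t=K$ show that, with probability at least $1-Ce^{-cK}$,

$$\|Z-Z'\|_2^2\ge cK^2b^2,\qquad\|Z-Z'\|^2\le CKb^2 .$$

For every $j$ we have $\|Z-Z'\|_2^2\le j\|Z-Z'\|^2+Ks_j(Z-Z')^2$. On the above event, therefore, $s_{2n-1}(Z-Z')\ge c\sqrt K\,b$ for $n\le c_1K$, where $c_1$ is a small constant.

Since $s_{2n-1}(Z-Z')\le s_n(Z)+s_n(Z')$, independence gives

$$\mathbb P\big[s_n(Z)<\tfrac12c\sqrt K\,b\ \big|\ \mathcal F_R\big]^2\le Ce^{-cK}.$$

Thus $\omega_n\ge cR\pi_1(R)^2$, except with probability $Ce^{-cN/R}$.

For $n\le c_0N$, choose $R$ to be the largest power of two not exceeding $\min(c_0N/n,\xi)$. Then $R\asymp\ell$ and $N/R\ge1/c_0$. If $c_0$ is small enough, then $n\le c_1K$ and the exceptional probability is at most $\frac14e^{-cN/\ell}$. The bound on the mean follows, and Theorem 1 is proved. ∎

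**Periodic boundaries.** Sections 3.2 and 3.4 use only the conditional laws inside diamonds. Hence Theorem 1 for $n\ge N/\xi$, which covers all $n\le cN$ at $T_c$, also holds on the torus of Ref. [2]. Section 3.4 needs no change. For Section 3.2, cut the matrix into 16 windows, decrease $R$ by a fixed factor so that the diamonds covering each window fit in the torus, and add the bounds (7) and (8). Similarly, submatrices and sums of square windows extend Theorem 1 to any fixed aspect ratio.

## 4. Upper Edge and Relation with the Correlation Function Matrix

We next determine the top of the plateau exactly. Integrals over momenta use the measure $dk/2\pi$. For a symmetric kernel $f\ge0$ on $[-\pi,\pi]^2$ or $\mathbb R^2$, define

$$(V_fa)(k)=\int f(k,k')a(k'),\qquad\mathcal E[f]=2\sup\Big\{\int\sqrt{h\,V_fh}\ :\ h\ge0,\ \int h=1\Big\},\tag{13}$$

$$\mu_0=1,\qquad\mu_{j+1}=\sum_{i=0}^j(V_f\mu_i)\,\mu_{j-i}.\tag{14}$$

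We also write $\|f\|_*=\sup_k\int|f(k,k')|$, and consider only kernels for which this is finite.

**Theorem 2.** *Let $q\ge2$ be any integer and $0<T\ne T_c$. For $q>4$, either the ordered or the disordered state at $T_c$ is also allowed. Let $f(k,k')=\sum_{x,y}G(x,y)e^{i(kx+k'y)}$ be the structure factor.*

*Almost surely as $N\to\infty$, the eigenvalue distribution of the SDM converges to a law $P_T$ with moments $\int\mu_j$. The right endpoint of its support is*

$$\lambda_+(T)=\mathcal E[f]^2 .\tag{15}$$

*Moreover, $\omega_n\to\lambda_+(T)$ whenever $n=o(N)$. The only exception is $n=1$ in the ordered state, where $\omega_1/N\to m^2$.*

### 4.1 The edge functional

**Lemma 3.** *(a) $|\mathcal E[f]-\mathcal E[f']|\le2\|f-f'\|_*^{1/2}$.*

*(b) If $z>0$ and $\sum_{j\ge2}z^{-2j}\int\mu_j<\infty$, then $\mathcal E[f]\le z$.*

*(c) If $f$ is continuous on $[-\pi,\pi]^2$ and $z>\mathcal E[f]$, there is a positive step function $a$ with $1/a+V_fa\le z$.*

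*Proof.* Part (a) follows from subadditivity of the square root and the Cauchy–Schwarz inequality.

For (b), the function $a=\sum_j\mu_jz^{-2j-1}$ is finite almost everywhere. By Eq. (14), it satisfies $za=1+aV_fa$. For each density $h$, symmetry of $f$ gives

$$z=\int h\,(1/a+V_fa)=\int(h/a+aV_fh)\ge2\int\sqrt{hV_fh}.$$

For (c), use (a) to choose a symmetric step kernel $f'\ge f$ with $\mathcal E[f']<z$. Restrict $a$ and $h$ to step functions on its partition. The integral $\int h(1/a+V_{f'}a)$ is convex in $a$ and linear in $h$, and $h$ ranges over a simplex. The minimax theorem gives

$$\inf_a\max_k\,(1/a+V_{f'}a)=\max_h\inf_a\int(h/a+aV_{f'}h)\le\mathcal E[f']<z .\qquad∎$$

### 4.2 Proof of Theorem 2

Here constants may depend on $q$ and $T$. In every state allowed by the theorem, open connections (disordered state) or dual connections (ordered state) decay exponentially [15, 16]. The proof of Lemma 1(c) therefore applies with $\xi$ replaced by 1. In particular, $G$ is summable and $f$ is continuous.

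*Independent pieces.* We use Bernstein's method of large blocks and thin corridors, in the diagonal coordinates $x\pm y$. Put $L=\lceil\log^2N\rceil$, and divide each coordinate axis alternately into intervals of lengths $L^2$ and $L$. Products of intervals cut the window into four families of convex pieces: one main family and three corridor families. Each row and each column has a fraction $O(1/L)$ of its sites in corridors.

Pieces in one family are at distance at least $L/2$. By Lemma 1(c), their joint law differs from the product of their laws by at most $CN^2L^4e^{-cL}$ in total variation. This is summable in $N$. When we estimate the matrix of one family, we may thus treat its pieces as independent.

Let $Y$ be $X/\sqrt N$ restricted to one family, and put

$$H=\begin{pmatrix}0&Y\\Y^t&0\end{pmatrix},\qquad\Sigma(A)=\langle HAH\rangle .$$

The parameters of the Appendix satisfy $\varsigma\le C$, $v\le CN^{-1/2}$ and $R_H\le CL^2N^{-1/2}$.

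For a corridor family, the entries of $\langle YY^t\rangle$ are bounded by $C|G(x-x',0)|/L$, and likewise for $\langle Y^tY\rangle$. Hence $\varsigma^2\le C/L$. Applying (A4) with $A$ a large multiple of the identity shows that $\|Y\|\to0$ almost surely. Only the main family remains.

*The covariance map.* For bounded $a$, let $\hat a(j)=\int a(k)e^{ikj}$. Let $\Theta(a)$ be the direct sum of two copies of the $N\times N$ Toeplitz matrix $(\hat a(x-x'))$. We claim that

$$\|\Sigma(\Theta(a))-\Theta(V_fa)\|\to0 .\tag{16}$$

The $(x,x')$ entry of the first block of $\Sigma(\Theta(a))$ is

$$\sum_jG(x-x',j)\,\hat a(j)\,\theta_N(x,x',j).$$

Here $\theta_N$ is the fraction of $y$ for which $(x,y)$ and $(x',y-j)$ lie in the same main piece. For fixed $x-x'$ and $j$, it tends to 1 uniformly in $x$. Replacing it by 1 gives the entry of $\Theta(V_fa)$. Schur's test and dominated convergence prove the claim for this block. The other block is treated in the same way, because $G$ has the symmetries of the lattice.

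*The norm.* Let $z>\mathcal E[f]$, and take $a$ from Lemma 3(c). The map $\Theta$ is positive and unital, so $\Theta(a)^{-1}\le\Theta(1/a)$. With $A=\Theta(a)$, Eq. (16) gives

$$A^{-1}+\Sigma(A)\le z+o(1).\tag{17}$$

By (A4), $\limsup\|X\|/\sqrt N\le\mathcal E[f]$ almost surely.

*The moments.* The matrices $\mathcal M_j$ of the Appendix obey the recursion (14), with $\Sigma$ in place of $V_f$. The map $\Sigma$ is bounded in operator norm, uniformly in $N$. Being self-adjoint, it is also bounded in trace norm. For continuous $a$ and $a'$, the trace norm of $\Theta(a)\Theta(a')-\Theta(aa')$ is $o(N)$.

Induction with Eq. (16) therefore shows that $\mathcal M_j-\Theta(\mu_j)$ has trace norm $o(N)$. By (A2),

$$N^{-1}\langle\operatorname{Tr}(YY^t)^j\rangle\to\int\mu_j .$$

Equation (17) and (A3) give $\int\mu_j\le\mathcal E[f]^{2j}$. These moments thus determine a law $P_T$ on $[0,\mathcal E[f]^2]$. By Lemma 3(b), its support reaches $\mathcal E[f]^2$.

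Let $\psi$ be Lipschitz. By Mirsky's inequality, changing one piece changes $N^{-1}\sum_n\psi(s_n(Y))$ by at most $CL^4N^{-3/2}$. There are at most $N^2$ pieces, so the bounded-differences inequality gives almost sure convergence of the distribution. Every neighbourhood of the edge then contains a positive fraction of the eigenvalues. Together with the norm bound, this proves $s_n(X)^2/N\to\lambda_+$ for $n=o(N)$.

Finally, $M-X$ has rank at most one and norm $mN$. The statements about $M$ follow by interlacing and from $|s_1(M)-mN|\le\|X\|$. ∎

### 4.3 Comparison with the correlation function matrix

The matrix $(G(x-x',0))$ has symbol $\mu_1=V_f1$. Its largest eigenvalue tends to $\kappa=\max\mu_1=\|f\|_*$. Equation (14) gives $\mu_j\ge\mu_1^j$, and Lemma 3(a) with $f'=0$ gives $\mathcal E[f]\le2\sqrt\kappa$. Therefore

$$\kappa\le\lambda_+\le4\kappa,\qquad\int\omega^2\,dP_T=2\int\mu_1^2 .\tag{18}$$

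The second moment is exactly twice that of the correlation function matrix. Replacing the SDM by its average thus gives the right order for the edge, but not the right distribution.

For $q=2,3,4$, we combine Theorems 1 and 2, using Fatou's lemma for the upper bound. On both sides of $T_c$,

$$\lambda_+(T)\asymp\xi\,\pi_1(\xi)^2 .\tag{19}$$

When the exponents $\eta$ and $\nu$ exist, $\lambda_+=|T-T_c|^{-\nu(1-\eta)+o(1)}$. Their values give the following table.

| $q$ | $\eta$ | $\nu$ | $\alpha$ | edge exponent $\nu(1-\eta)$ |
|---|---|---|---|---|
| 2 | 1/4 | 1 | 7/3 | 3/4 |
| 3 | 4/15 | 5/6 | 26/11 | 11/18 |
| 4 | 1/4 | 2/3 | 7/3 | 1/2 |

The values of $\eta$ and $\nu$ in the last two rows rest on the recent preprints [17, 18] and the work quoted there. Our theorems and Eq. (19) do not depend on those preprints.

## 5. Snapshot Entropy

As in Refs. [1, 2], put $\lambda_n=\omega_n/N$ and $S_\chi=-\sum_{n\le\chi}\lambda_n\log\lambda_n$.

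**Corollary.** *Let $q\in\{2,3,4\}$, $T_c\le T\le2T_c$ and $1\le\chi\le cN$. With $\ell=\min(N/\chi,\xi)$,*

$$\langle S_\chi\rangle\asymp\frac\chi N\,\ell\,\pi_1(\ell)^2\log N .\tag{20}$$

*Proof.* Theorem 1 and (III) give

$$c/N\le\langle\lambda_n\rangle\le CN^{-2\delta},\qquad\langle\lambda_n\rangle\le C(\chi/n)^{1-2\delta}\langle\lambda_\chi\rangle\quad(n\le\chi).$$

By Jensen's inequality, $\langle S_\chi\rangle\le C\sum_{n\le\chi}\langle\lambda_n\rangle\log N\le C\chi\langle\lambda_\chi\rangle\log N$.

Conversely, Theorem 1 and Markov's inequality show that $\lambda_\chi\ge c\langle\lambda_\chi\rangle$ and $\lambda_1\le N^{-\delta}$ hold together with probability at least $1/2$. On this event, $S_\chi\ge c\chi\langle\lambda_\chi\rangle\log N$. Also $S_\chi\ge0$ always, since $\lambda_n\le1$. ∎

For the critical Ising model, Eq. (20) becomes $(\chi/N)^{1/4}\log N$. This confirms the power of $\chi$ proposed in Ref. [2] and fixes the dependence on $N$. Above $T_c$, the growth is linear in $\chi$ up to $\chi\asymp N/\xi$, and follows the critical law beyond that point.

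## 6. Scaling Function of the Ising Model

Let $q=2$ and $\tau=|T-T_c|$. The signs $\pm$ refer to the two sides of $T_c$. The massive scaling limit of the correlation function [19], proved in Ref. [20, Theorem 1.1], states that

$$\tau^{-1/4}G(u)\to g_\pm(|u'|)\qquad\text{as }\tau\to0,\ \tau u\to u'\in\mathbb R^2\setminus\{0\}.\tag{21}$$

Below $T_c$, we have subtracted $m^2$ using the Onsager–Yang formula. Let $F_\pm$ be the Fourier transform of $g_\pm(|\cdot|)$ on $\mathbb R^2$.

**Theorem 3.** *As $T\to T_c^\pm$,*

$$\lambda_+(T)=(A_\pm+o(1))\,\tau^{-3/4},\qquad A_\pm=\mathcal E[F_\pm]^2\in(0,\infty).\tag{22}$$

*There are measures $\Phi_\pm$ on $(0,\infty)$ such that, for every continuous $\psi$ vanishing near $0$,*

$$\tau^{-1}\int\psi(\tau^{3/4}\omega)\,dP_T(\omega)\to\int\psi\,d\Phi_\pm .\tag{23}$$

*The support of $\Phi_\pm$ ends at $A_\pm$, and $\Phi_\pm([s,\infty))\asymp s^{-4/3}$ for small $s$.*

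*Proof.* We omit the signs. We first bound $G$. Take boxes of radius $r=\min(|u|_\infty/4,\xi)$ around $0$ and $u$, and condition on the spins outside both. Then $G(u)=\langle h_0h_u\rangle$, where $h_0$ and $h_u$ are centred local functions bounded by $C\pi_1(r)$. Lemma 1(c) gives

$$|G(u)|\le C|u|^{-1/4}e^{-c\tau|u|},\qquad u\ne0 .\tag{24}$$

For bounded $u$ this is immediate.

Define $F_T(k,k')=\tau^{7/4}f(\tau k,\tau k')$ for $|k|,|k'|\le\pi/\tau$, and zero elsewhere. A change of variables gives

$$\mathcal E[F_T]^2=\tau^{3/4}\lambda_+(T).$$

By Eqs. (21) and (24), $F_T\to F$ locally uniformly. We need the stronger statement $\|F_T-F\|_*\to0$.

Let $\gamma_T$ be the step function equal to $\tau^{-1/4}G(x,0)$ on the interval of length $\tau$ centred at $\tau x$. By dominated convergence, $\gamma_T\to g(|\cdot|)$ in $L^1\cap L^2$. Its Fourier transform $\hat\gamma_T$ therefore converges in $L^\infty\cap L^2$ to a continuous function $\varrho$ that vanishes at infinity. Since $F\ge0$, Fourier inversion in the second variable shows that $\varrho=V_F1$.

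For $\varrho_T=V_{F_T}1$ and $|k|\le\pi/\tau$, we have

$$\hat\gamma_T(k)=\varrho_T(k)\,\frac{\sin(\tau k/2)}{\tau k/2}.$$

Thus $0\le\varrho_T\le\frac\pi2|\hat\gamma_T|$ everywhere, and $\varrho_T\to\varrho$ in $L^\infty\cap L^2$.

For large $|k|$, the integral $\int|F_T(k,\cdot)-F(k,\cdot)|$ is at most $\varrho_T(k)+\varrho(k)$, which is uniformly small. Along any sequence $k_T\to k$, the nonnegative functions $F_T(k_T,\cdot)$ and $F(k_T,\cdot)$ converge pointwise to $F(k,\cdot)$, and their integrals converge as well. Scheffé's lemma gives convergence in $L^1$. Hence $\|F_T-F\|_*\to0$. Lemma 3(a) now proves Eq. (22), and $A>0$ by Eq. (19).

By Schur's test, $V_{F_T}\to V_F$ in operator norm on both $L^2$ and $L^\infty$. Let $\mu_j^T$ and $\mu_j^F$ be given by Eq. (14) for the kernels $F_T$ and $F$. Starting from $\mu_1^T=\varrho_T$, induction gives $\mu_j^T\to\mu_j^F$ in $L^2\cap L^\infty$ for all $j\ge1$. For such $j$,

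$$\int\mu_{j+1}^T=2\int\varrho_T\,\mu_j^T+\sum_{i=1}^{j-1}\int(V_{F_T}\mu_i^T)\,\mu_{j-i}^T .$$

The right side consists of $L^2$ inner products, so it converges to $\int\mu_{j+1}^F$.

The measure $\Phi_T$ on the left of Eq. (23) has $j$th moment $\int\mu_j^T$ and is supported in $[0,A+o(1)]$. Therefore $s^2\Phi_T(ds)$ converges weakly to a finite measure on $[0,A]$. Dividing by $s^2$ on $(0,\infty)$ defines $\Phi$ and proves Eq. (23). Lemma 3(b) shows that its support reaches $A$.

Finally, Theorems 1 and 2 give $P_T([\omega,\infty))\asymp\omega^{-4/3}$ for $C\le\omega\le c\tau^{-3/4}$. Rescaling proves the last assertion. ∎

## 7. Summary and Discussion

We have shown that a single length, $\ell=\min(N/n,\xi)$, governs the large snapshot eigenvalues of the Potts models with a continuous transition. The critical power law of Ref. [2] is the case $\xi=\infty$. At finite $\xi$, the power law ends at a sharp edge of order $\xi\pi_1(\xi)^2$. For the Ising model, both the amplitude of the edge and the crossover function are determined by the massive two-point function.

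Theorem 2 also affects the reading of finite-size data. In the ordered state, the limiting distribution has bounded support, so the exponential decay reported there in Ref. [2] cannot continue indefinitely. At a first-order transition, with $q>4$, the limiting distribution of each pure phase remains bounded even at $T_c$. Among these models, an unbounded tail therefore signals a continuous transition.

Our results have some limits. Theorem 1 is an estimate up to constants, and it controls the integrated distribution rather than its density. In Theorem 3, the limit $N\to\infty$ is taken before $T\to T_c$. For periodic boundaries, we have treated only $n\ge N/\xi$. The smallest eigenvalues and the fluctuations of the edge are not addressed here.

## Appendix: Random Matrix Theory

**Independent entries.** Let $(b_{ij})$ be a deterministic $K\times K$ matrix, with $b_{\rm row}$ and $b_{\max}$ as in Lemma 2, and let $\epsilon_{ij}$ be independent signs. The norm bound of Bandeira and van Handel [21], combined with concentration of the norm, gives

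$$\big\|\,\|(\epsilon_{ij}b_{ij})\|\,\big\|_{L^{2k}}\le C\big(b_{\rm row}+\sqrt k\,b_{\max}\big),\qquad k\ge\max(1,\log K).\tag{A1}$$

**Independent summands.** Let $H$ be a sum of independent centred Hermitian matrices of size $2N$, each of norm at most $R_H$. Put $\Sigma(A)=\langle HAH\rangle$ and $\varsigma^2=\|\Sigma(I)\|$. Let $v^2$ be the norm of the covariance matrix of the entries of $H$. The even moments of the associated free semicircular model are $\operatorname{tr}\mathcal M_j$, where $\operatorname{tr}$ is the normalized trace and

$$\mathcal M_0=I,\qquad\mathcal M_{j+1}=\sum_{i=0}^j\Sigma(\mathcal M_i)\mathcal M_{j-i}.$$

The Gaussian moment comparison of Ref. [22] and the moment universality of Ref. [23] together give, for every $j\ge1$,

$$\big|\langle\operatorname{tr}H^{2j}\rangle^{1/2j}-(\operatorname{tr}\mathcal M_j)^{1/2j}\big|\le C\big(j^{3/4}\sqrt{v\varsigma}+j^{2/3}R_H^{1/3}\varsigma^{2/3}+jR_H\big).\tag{A2}$$

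By Lehner's formula for the norm of the free model [10], for every positive definite $A$,

$$A^{-1}+\Sigma(A)\le z\quad\Longrightarrow\quad\operatorname{tr}\mathcal M_j\le z^{2j}.\tag{A3}$$

Suppose that $\varsigma$ is bounded, that $v,R_H=O(N^{-1/3})$, and that $A^{-1}+\Sigma(A)\le z+o(1)$ for some positive definite $A=A_N$. Take $j=\lceil\log^2N\rceil$ in (A2) and (A3), and use $\|H\|^{2j}\le2N\operatorname{tr}H^{2j}$. Markov's inequality then gives

$$\sum_N\mathbb P\big[\|H\|>z+\varepsilon\big]<\infty\qquad\text{for every }\varepsilon>0 .\tag{A4}$$
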